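\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Large time behavior of spiral growth]{Large time behavior of
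level-set curvature flow equations with a driving force and screw dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Burton--Cabrera--Frank model, in which steps advance in the plane
by curvature and a constant driving force, and are pinned at finitely many screw
dislocations. The positions and strengths of the dislocations are arbitrary. We
prove that the height of the crystal grows linearly up to a locally bounded
error. Whenever the speed is positive, the solution converges, through all
collisions of steps, to a time-periodic pattern. In particular, a Frank--Read
source is asymptotically periodic. We also prove the prediction of Burton,
Cabrera and Frank that a distant pair of opposite dislocations grows strictly
faster than a single one.
\end{abstract}

\section{Introduction}
This paper is about the behavior, as time goes to infinity, of a crystal surface
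with screw dislocations. Let $a_1,\dots,a_N\in\R^2$ be distinct points, the
\emph{centers}, with \emph{strengths} $m_1,\dots,m_N\in\Z\setminus\{0\}$. In the
model of Burton, Cabrera and Frank \cite{BCF}, the steps of the surface form an
oriented curve $\Gam_t$ which solves
\[
{\rm(C)}\qquad V=\kap+1\ \text{ on }\Gam_t,\qquad
\partial\Gam_t=\sum_{j=1}^N m_j\del_{a_j}.
\]
Here $V$ is the normal velocity and $\kap$ is the curvature, with $\kap=-1/\rho$
on the edge of a circular terrace of radius $\rho$. The case of two centers with
strengths $\pm1$ is also the line tension model of a Frank--Read source
\cite{FR,HRR}.

With several centers, steps collide, reconnect and run over the centers, and
this goes on forever. Following Ohtsuka \cite{Oh}, we therefore work on a
helicoidal surface. Set $X=\R^2\setminus\{a_1,\dots,a_N\}$ and
\[
\theta(x)=\frac1{2\pi}\sum_{j=1}^N m_j\arg(x-a_j),\qquad
Y=\{(x,z)\in X\times\R\,:\,z\equiv\theta(x)\bmod 1\}.
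\]
The projection $\Pi:Y\to X$ is a covering, and we give $Y$ the flat metric of
$X$. The shift $\sig(x,z)=(x,z+1)$ is an isometry of $Y$. A crystal is a closed
subset of $Y$, and its steps are its boundary. The level set equation of (C) is
\begin{equation}\label{LE}
U_t-\Big(\Div\Big(\frac{DU}{|DU|}\Big)+1\Big)|DU|=0\quad\text{in }Y\times(0,\infty).
\end{equation}

For the other classical growth mechanism, birth and spread, the dislocations are
replaced by a source term in \eqref{LE}. There, the asymptotic speed was obtained
in \cite{GMOT}, and Giga, Mitake and Tran \cite{GMT} proved convergence to an
asymptotic profile in two special cases by finding a uniqueness set for the
ergodic problem. We answer both questions, on the speed and on the profile, for
(C) with an arbitrary configuration of centers.

\subsection{Main results}
We make the following assumptions on the initial crystal $E_0\subset Y$.
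\begin{itemize}
\item[(A1)] $E_0$ is closed, $\sig^{-1}E_0\subset E_0$, and $z$ is bounded from
above on $E_0$.
\item[(A2)] The height $\sup\{z:(x,z)\in E_0\}$ is bounded from below on bounded
subsets of $X$.
\end{itemize}
The \emph{flow} from $E_0$ is the largest closed set $E\subset Y\times[0,\infty)$
which starts from $E_0$, has height bounded from above on bounded time intervals,
and is a set-theoretic subsolution to \eqref{LE} outside $E_0$; see Lemma
\ref{lem:flow}. Its time slices $E(t)$ increase with $t$. If the initial steps
satisfy $\kap+1\ge0$ in the viscosity sense, for instance if they are straight,
then $\mathbf 1_E$ is the maximal viscosity solution to \eqref{LE} in this class.
For other data, $E_0$ acts as an obstacle, that is, the initial crystal does not
evaporate. The \emph{height} and the \emph{arrival time} of the flow are
\[
u(x,t)=\max\{z:(x,z)\in E(t)\},\qquad \tau(x,z)=\inf\{t:(x,z)\in E(t)\}.
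\]

\begin{thm}\label{thm:speed}
There is $c\ge0$, depending only on the centers and their strengths, such that,
under {\rm(A1)--(A2)},
\[
\sup\{|u(x,t)-ct|\,:\,x\in X,\ |x|\le R,\ t\ge0\}<\infty\quad\text{for every }R>0.
\]
We have $c>0$ if $\theta$ has a nonzero increment along some closed curve at
distance greater than $1$ from all centers. In particular, $c>0$ if
$\sum_j m_j\ne0$.
\end{thm}

If $c=0$, then $u$ increases to a locally bounded limit. If $c>0$, we set $T=1/c$
and
\[
q=\text{the least common multiple of the nonzero numbers }
\Big|\sum_{j\in J}m_j\Big|,\ \ J\subset\{1,\dots,N\}.
\]
The ergodic problem is
\begin{equation}\label{ergodic}
\Big(1-\Div\Big(\frac{Dw}{|Dw|}\Big)\Big)|Dw|=1\quad\text{in }Y,
\qquad w\circ\sig^q=w+qT.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A2)} and $c>0$. There is a continuous viscosity solution
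$\tau_\infty$ to \eqref{ergodic} such that
\[
\tau\circ\sig^{qk}-qkT\to\tau_\infty\quad\text{locally uniformly in $Y$ as }k\to\infty.
\]
For almost every $t$, the level sets $\{\tau=t\}$ and $\{\tau_\infty=t\}$ are
smooth curves which satisfy $V=\kap+1$ classically.
\end{thm}

In terms of heights, let $u_\infty(x,t)=\max\{z:\tau_\infty(x,z)\le t\}$. Then
$u_\infty-ct$ has period $qT$ in $t$, and, for each $\eta>0$ and each compact
subset of $X$,
\[
u_\infty(x,t-\eta)\le u(x,t)\le u_\infty(x,t+\eta)\quad\text{on that set for all large }t.
\]
The factor $q$ cannot simply be dropped. A single center of strength $2$ carries
two arms which evolve independently, and two straight arms keep their initial
angle.

For the two basic configurations we have $q=1$, and we can say more.

\begin{thm}\label{thm:ex}
\begin{itemize}
\item[(i)] Let $N=1$, $a_1=0$ and $m_1=1$, and denote the speed by $c_1$. Then
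$\tau_\infty(x,z)=z/c_1+f(|x|)$ with $f\in C^\infty(0,\infty)$. Thus the limit is
a rigidly rotating spiral.
\item[(ii)] Let $N=2$, $m_1=-m_2=1$ and $d=|a_1-a_2|$. Then $c=0$ if $d<2$, and
$c>0$ if $d>2$. If $d>2/(\pi c_1)$, then $c>c_1$.
\end{itemize}
\end{thm}

\subsection{Literature and discussions}
For a single center, the step is a graph in polar coordinates. Convergence to a
rotating spiral in an annulus is due to Giga, Ishimura and Kohsaka \cite{GIK}. For
a point center in the plane, Forcadel, Imbert and Monneau \cite{FIM1,FIM2}
constructed the rotating spiral and proved convergence to it along subsequences,
for a class of data at bounded distance from it. Theorem \ref{thm:ex}(i) gives
full convergence for advancing steps.

For several centers, Ohtsuka's formulation \cite{Oh,GNO} takes a bounded domain,
removes a disc around each center, and imposes a Neumann condition. Growth rates
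were computed in \cite{OTG}. The closest work to ours is that of Mitake and Tran
\cite{MT}. They showed that the highest point has an asymptotic speed. When the
driving force is large compared with the curvature of the removed discs, they also
showed that all points have this speed, and that the solution converges if the
speed is zero. They left open the large time behavior for nonzero speed, and noted
that the acceleration by a distant opposite pair, predicted in \cite{BCF}, had no
proof. The inactivity of a close pair is known in their setting; see also \cite{Z}
for curves with two fixed ends. We know of no earlier convergence result for a
growing crystal with more than one center.

Our results concern point centers in the whole plane, as in \cite{BCF,FIM2}. We do
not treat the Neumann problem. We also do not allow steps to recede, whereas
\cite{FIM2} does.

As in \cite{DS,GMT}, the plan is to prove convergence first on a distinguished set
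which controls the solution elsewhere. Here this set is not known in advance. We
define the past of a point by following smooth steps sideways and backward in
time. The strong maximum principle spreads contact of two solutions over the past.
The main point, Proposition \ref{prop:past}, is a converse: the past alone sustains
the motion, even across singularities. A minimal invariant past contains a cycle,
and planarity limits the height which a simple cycle can gain. This is where $q$
comes from.

Several tools are borrowed. Largest set flows go back to Ilmanen (see \cite{HW}),
and arrival times are treated as extremal solutions in \cite{AC,Fe}. Subadditivity
of the maximal height is used in \cite{GMOT,MT}. Our use of planar connectedness is
in the spirit of Caffarelli and Monneau \cite{CM}. Dilation by a variable radius is
Caffarelli's device \cite{Ca}, and Lemma \ref{lem:contact}(i) is a form of
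Ilmanen's localized avoidance principle \cite[Appendix C]{CCMS}.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the construction of flows and a Hopf lemma at the
centers. Theorem \ref{thm:speed} is proved in Section \ref{sec:speed}. In Section
\ref{sec:ergodic}, we study the regularity of arrival times and the propagation of
contact. We prove Theorem \ref{thm:main} in Section \ref{sec:large}, and Theorem
\ref{thm:ex} in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:pre}
From now on, $x$ and $y$ usually denote points of $Y$. We regard $z$, $r=|\Pi x|$
and $r_j=|\Pi x-a_j|$ as functions on $Y$. Distances in $Y$ are path distances. A
disc about $x$ of radius less than $\min_jr_j(x)$ is Euclidean, and we use
Euclidean coordinates in it. Fix $r_0\le1/4$ such that the discs $B(a_j,4r_0)$ are
disjoint, and $L_0\ge3+\max_j|a_j|$. For $r\ge L_0$, we have $|Dz|\le C/r$ and
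$|D^2z|\le C/r^2$.

\subsection{Set-theoretic subsolutions}
\begin{defn}
A closed set $A\subset Y\times\R$ satisfies $({\rm S}_\lam)$ at $(x_0,t_0)\in A$ if
the following holds. Whenever $\psi\in C^2$ and the restriction of $\psi$ to
$A\cap\{t\le t_0\}$ has a local maximum at $(x_0,t_0)$, there is a unit vector
$\xi\perp D\psi$ such that
\[
\psi_t\ge\psi_{\xi\xi}-\lam|D\psi|\quad\text{at }(x_0,t_0).
\]
We write {\rm(S)} for $({\rm S}_1)$. We call $A$ increasing if its slices $A(t)$ are
nondecreasing in $t$ and $z$ is bounded from above on each of them.
\end{defn}

Condition $({\rm S}_\lam)$ says that $\mathbf 1_A$ is a viscosity subsolution of
the level set equation for $V=\kap+\lam$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The validity of $({\rm S}_\lam)$ in an open set is preserved under
Kuratowski upper limits and under closures of unions.
\item[(F2)] To verify $({\rm S}_\lam)$ in an open set, it is enough to consider tests
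with $D\psi\ne0$ and tests with $D\psi=0$, $D^2\psi=0$ (see \cite{BG,G}).
\item[(F3)] Let $A$ satisfy (S) and $B$ satisfy $({\rm S}_{-1})$ in a compact
cylinder over a Euclidean disc. If they are disjoint on its parabolic boundary, then
they are disjoint in the cylinder (the comparison principle, \cite[Chapter 3]{G}).
\item[(F4)] If $x\in A(t)$ and $A$ satisfies (S) in $B(x,3\sqrt h)\times(t-h,t]$,
where $3\sqrt h<\min\{1,\min_j r_j(x)\}$, then $\dist(x,A(t-h))\le2\sqrt h$.
\end{itemize}
For (F4), maximize $-|y-x|^2-4(s-t)$ over the points $(y,s)$ of $A$ in the closed
cylinder.

Given $E_0$ satisfying (A1), call a closed set $A\subset Y\times[0,\infty)$
\emph{admissible} if $A(0)\subset E_0$, $z$ is bounded from above on $A$ in bounded
time intervals, and (S) holds at all $(x,t)\in A$ with $x\notin E_0$.

\begin{lem}\label{lem:flow}
Assume {\rm(A1)}. There is a largest admissible set $E$. It is increasing, $E(0)=E_0$,
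and $\sig^{-1}E(t)\subset E(t)$. Moreover, it has the following property.
\begin{itemize}
\item[(M)] If $A\subset Y\times[t_1,t_2]$ is closed, $t_1\ge 0$, $z$ is bounded from
above on $A$, $A(t_1)\subset E(t_1)$, and $A$ satisfies {\rm(S)} at all points of
$A\setminus E$, then $A\subset E$.
\end{itemize}
\end{lem}

\begin{proof}
In polar coordinates $(r,\varphi)$, a function $\psi=\mu\varphi+f(r)$ satisfies
\begin{equation}\label{polar}
|D\psi|^2=f'^2+\frac{\mu^2}{r^2},\qquad
|D\psi|^2\psi_{\xi\xi}=\frac{\mu^2f''}{r^2}+\frac{2\mu^2f'}{r^3}+\frac{f'^3}{r}.
\end{equation}
For $f=2|\mu|r+\eta\log r$ with $\eta>0$, this gives $\psi_{\xi\xi}\ge f'/r\ge|D\psi|$
when $r\le1/2$. Choose smooth functions $h_0,h_1$ on $X$ as follows. The function
$h_0$ is bounded, vanishes for large $r$, and
$2\pi(z+h_0)=m_j\arg(\cdot-a_j)+2|m_j|r_j$ locally up to a constant near $a_j$. The
function $h_1\le0$ equals $\log r_j$ near $a_j$ and $-r$ for large $r$.

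There is $C$ such that, for all $\eta\in(0,1)$, the function $z+h_0+\eta h_1-Ct$
violates the inequality in (S) everywhere. Its maximum over an admissible set, up to
any finite time, is therefore attained at a point of $E_0$. Letting $\eta\to0$, we get
$z\le\sup_{E_0}z+C(1+t)$ on all admissible sets. By (F1) and (F4), the closure $E$ of
their union is admissible. The other claims follow because $E_0\times[0,\infty)$,
$\sig^{-1}E$, the delays of $E$, and the set $E\cup A$ in (M) are admissible.
\end{proof}

Time translates of $E$ are also called flows.

\subsection{Dilations}
For a function $\phi(x,t)$, set $\cL\phi=\phi_t-\lam_{\min}(D^2\phi)+|D\phi|$, where
$\lam_{\min}$ is the least eigenvalue.

\begin{lem}\label{lem:dil}
Let $A$ be increasing and satisfy $({\rm S}_\lam)$ with $\lam\ge1$. Let $s(t)$ be smooth
with $s'>0$, let $\phi\ge0$ be continuous, and set
\[
A'=\{(x,t)\,:\,\dist(x,A(s(t)))\le\phi(x,t)\}.
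\]
Then $A'$ satisfies {\rm(S)} in any open set where $\phi\in C^2$,
$0<\phi<\min\{1,\min_j r_j\}$, $|D\phi|\le1/2$, and one of the following holds.
\begin{itemize}
\item[(a)] $\lam=1$, $s'=1$ and $\cL\phi\le-|D\phi|^4/\phi$.
\item[(b)] $s'\le1-|D\phi|^2$ and $\cL\phi\le1-\lam$.
\item[(c)] $\lam=1$, $s'\le1-2|D\phi|^2$ and $\cL\phi\le\min\{\phi/6,(1-s')/4\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi$ be a test for $A'$ at $(x_0,t_0)$. Write $x_0=y_0+\phi e$ with
$y_0\in A(s(t_0))$ and $|e|\le1$. For a field $e(y)$ with $e(y_0)=e$ and $|e(y)|\le1$,
define $x(y,t)$ by $x=y+\phi(x,t)e(y)$. Then $\tilde\psi(y,s(t))=\psi(x(y,t),t)$ is a
test for $A$. If $D\psi=0$ and $D^2\psi=0$, a constant field gives $\psi_t\ge0$.

Assume $D\psi\ne0$. Since $A'(t_0)$ contains $\{|x-y_0|\le\phi(x,t_0)\}$, we have
$|e|=1$, and we may normalize $\psi$ so that $D\psi=e-D\phi$. Let $e(y)$ be $e$ rotated
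by the angle $b\,(y-y_0)\cdot e^\perp$, where $b>-1/\phi$. Then $D\tilde\psi=e$ and
$s'\tilde\psi_s=\psi_t+\phi_t$. Differentiating $x=y+\phi e$ twice along the line
$y_0+\R e^\perp$, we find
\[
x'\cdot D\psi=0,\qquad x'\cdot e^\perp=1+\phi b,\qquad
x''\cdot D\psi=D^2\phi(x',x')-\phi b^2.
\]
Hence $x'=k\xi$ with $\xi\perp D\psi$ a unit vector. As $\xi\cdot e=\phi_\xi$, we have
$k^2=(1+\phi b)^2/(1-\phi_\xi^2)$.

Set $V=\max\{0,-\tilde\psi_s\}$ and $\varkappa=\lam-V$. Since $A$ is increasing,
$\tilde\psi(\cdot,s(t_0))$ is also a test for $A$. The two tests give
\[
k^2(\psi_{\xi\xi}+\phi_{\xi\xi})-\phi b^2\le\varkappa .
\]
Letting $b\downarrow-1/\phi$, we see that $1+\phi\varkappa>0$. Also
$\psi_t\ge-s'V-\phi_t$ and $|D\psi|\ge1-|D\phi|$. So the inequality in (S) holds if,
for some $b$,
\[
\cL\phi\le1-s'V-(1-\phi_\xi^2)\frac{\varkappa+\phi b^2}{(1+\phi b)^2}.
\]
For $b=0$ and $b=\varkappa$, the right hand side is, respectively,
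\[
1-\lam+(1-s')V+\phi_\xi^2\varkappa,\qquad
1-\lam+(1-s')V+\frac{\phi\varkappa^2+\phi_\xi^2\varkappa}{1+\phi\varkappa}.
\]
The first expression gives (b), and (c) when $V\ge1/2$. The last fraction is at least
$\phi/6$ when $\lam=1$ and $V\le1/2$, which completes (c). It is negative only if
$-\phi_\xi^2<\phi\varkappa<0$, and then it is at least $-\phi_\xi^4/(3\phi)$. This
gives (a).
\end{proof}

The proof uses $({\rm S}_\lam)$ only near $y_0$. Our first application shows that a
delay cannot hide at a center.

\begin{lem}\label{lem:center}
Let $\del>0$ be small and $D\ge0$. Let $E$ be a flow, and let $A$ be increasing and
satisfy {\rm(S)}. Assume that, for all $t\in[t_1,t_2]$, the set $E(t)$ contains
$A(t-D)\cap\{r_j\le r_0\}$ and all points of $\{r_j=r_0\}$ within distance $\del$ of
$A(t+\del)$. Then, for $t_1+C(\del,D)\le t\le t_2$,
\[
E(t)\supset\{x\,:\,r_j(x)\le r_0,\ \dist(x,A(t))\le\del r_j(x)/4\}.
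\]
\end{lem}

\begin{proof}
Take $a_j=0$ and work in $\{r\le r_0\}$. It is enough to prove the following, and to
apply it repeatedly to time translates of $E$ and of the delays of $A$. If
$A(t)\subset E(t)$ for $t\in[-1,0]$ and the condition on $\{r=r_0\}$ holds for
$t\in[-1,1]$, then $E(1)$ contains all points within distance $\del r/4$ of
$A(1+\del/5)$.

For $t\in[-1,0]$, use Lemma \ref{lem:dil}(b) with $\phi=\del(r+r^2+t/2)_+$ and
$s(t)=t-3\del^2(t+1)$. Where $\phi>0$, we have $\cL\phi=\del(2r-1/2)\le0$. The points of
$A'$ with $\phi=0$ or $r=r_0$ lie in $E$, and $\phi(\cdot,-1)=0$. By (M),
\begin{equation}\label{center1}
E(0)\supset\{\dist(\cdot,A(-3\del^2))\le\del(r+r^2)\}.
\end{equation}

We now convert distance into time by parabolic scaling. Let $\lam=1+\del/8$.
Homotheties about $a_j$ lift to $Y$ near $a_j$, and
$\tilde A(t)=\lam^{-1}A(\lam^2t-3\del^2)$ satisfies $({\rm S}_\lam)$. For $t\in[0,1]$,
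apply Lemma \ref{lem:dil}(b) to $\tilde A$ with $\phi=\del(r+r^2)/2$ and
$s(t)=(1-3\del^2)t$. Here $\cL\phi\le-\del/4\le1-\lam$. A point within distance $\phi$
of $\lam^{-1}y$ is within distance $(\lam-1)r+\lam\phi\le\del(r+r^2)$ of $y$. So the
dilated set lies in $E$ at $t=0$, by \eqref{center1}, and on $\{r=r_0\}$. By (M), it lies
in $E$ at $t=1$. Finally, $\lam^2s(1)-3\del^2\ge1+\del/5$, and a point within distance
$\del r/4$ of $y$ is within distance $\phi$ of $\lam^{-1}y$.
\end{proof}

\section{Asymptotic speed}\label{sec:speed}
Let $E$ be a flow. We say that $F\subset\R^2$ is \emph{filled to height $k$} at time $t$
if $\Pi^{-1}(F)\cap\{z\le k\}\subset E(t)$. A continuum is a compact connected set.

\subsection{Spreading}
We first show that the crystal cannot climb inside a disc of nearly critical size. The
barrier is made from the foliation by unit semicircles which appears in
\cite[Section 4]{GMT}.

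\begin{lem}\label{lem:nucleus}
There are $\rho\in(1,3/2)$ and $C$ with the following property. If $x\in E(t)$ and
$z(x)\ge\sup_{E_0}z+C$, then some continuum in $\ol B(\Pi x,3)$, contained in no open
disc of radius $\rho$, is filled to height $z(x)-C$ at time $t$.
\end{lem}

\begin{proof}
Consider a closed unit disc $\ol B$, and take its center as the origin of coordinates
$(x_1,x_2)$. Each center in $B$ lies on a semicircle $x_1=s+\sqrt{1-x_2^2}$ with
$-2<s<0$, and both ends of this semicircle leave $\ol B$ transversally. For a generic
direction of the axes, the semicircle contains no other center. We cut along it from the
center $a_j$ upward if $m_j<0$, and downward if $m_j>0$. From each center on
$\partial B$, we cut along a short outward arc which bends in the corresponding way.
Extend the cuts slightly and bend them slightly more.

We obtain a disc $O\supset\ol B$ and disjoint circular arcs of radius less than $1$ which
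join the centers in $O$ to $\partial O$. Off the arcs, $\theta$ has a bounded branch
$\theta_0$ in $O$, and at each arc $\theta_0$ is larger on the inner side of the circle.
By compactness, there is $\rho\in(1,3/2)$ such that each disc of radius $\rho$ lies in such
an $O$, with a uniform bound on the oscillation of $\theta_0$. (Discs far from the centers
need no cuts.)

Let $k>\sup_{E_0}z$ with $k\le z(x)$, and let $F$ be the closure in $\R^2$ of
$\Pi(E(t)\cap\{z\ge k\})$. It is filled to height $k$. Suppose that the component of $\Pi x$
in $F$ lies in an open disc of radius $\rho$. Then it has a compact neighborhood $F'$ in $F$
which is open in $F$ and contained in some $O$. Up to time $t$, the set
$A=E\cap\Pi^{-1}(F')\cap\{z\ge k\}$ satisfies (S) where $z>k$, and $A(0)=\emptyset$.

Choose the branch so that $k\le\inf\theta_0<k+1$, and let $H$ be the closure of
$\{z\le\theta_0\}$ over $O$. For small $\eta>0$, the set $\{\dist(\cdot,H)=\eta\}$ is, near
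$\Pi^{-1}(F')$, a $C^1$ curve. It consists of arcs parallel to the cuts and of lifts of the
circles $\{r_j=\eta\}$. All these pieces have radius less than $1$ and bend toward $H$. Since
$\dist(\cdot,H)\le r_j$ near $a_j$, the set $A\cap\{\dist(\cdot,H)\ge\eta\}$ is compact. If it
were nonempty, then by (F4) the set $A$ would touch the curve at a first time. This contradicts
(S), tested with a stationary circle of radius less than $1$. Letting $\eta\to0$, we get
$x\in H$, and so $z(x)\le k+C_1$ with a uniform $C_1$.

Now take $k=z(x)-C_1-1$. The component of $\Pi x$ lies in no open disc of radius $\rho$. If it
leaves $\ol B(\Pi x,3)$, we take a subcontinuum joining $\Pi x$ to the boundary of this disc.
\end{proof}

\begin{lem}\label{lem:spread}
For each $R>0$, there is $C_R$ with the following property. If a continuum
$F\subset\ol B(y,3)\subset\R^2$, contained in no open disc of radius $\rho$, is filled to height
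$k$ at time $t$, then $\ol B(y,R)$ is filled to height $k-C_R$ at time $t+C_R$.
\end{lem}

\begin{proof}
Fix $\rho'\in(1,\rho)$. For a continuum $F$, let $\Lambda F$ be the union of $F$ and of all
segments and circular arcs with ends in $F$, radius at least $\rho'$, and opening angle at most
$\pi/2$. This is a continuum which depends continuously on $F$ in the Hausdorff distance.

We claim that, if $F$ is filled, then so is $\Lambda F$, with a loss of time and height bounded in
terms of $\operatorname{diam}F$. Extend one of these arcs by its tangent rays to a graph
$x_2=f(x_1)$ with $|f'|\le1$, and set $h=x_2-f(x_1)$. A point of the arc outside $F$ is adjacent
to a bounded component $W$ of $\{h\ne0\}\setminus F$. Otherwise it could be joined to infinity on
both sides of the graph without meeting $F$, and the resulting curve would separate the two ends
of the arc.

On $W$, we have $|h|\le h_0:=2\operatorname{diam}F$. The sets
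$\ol W\cap\{|h|\ge h_0-(1-1/\rho')s\}$ sweep out $\ol W$ as the time $s$ increases, and they satisfy
(S) outside $F$. We interrupt the sweep at each level of $h$ which contains a center. On the strip
between two consecutive levels, $\theta$ has branches of oscillation at most $\sum_j|m_j|$. We apply
(M) to each lift of the strip which lies below the height already filled. There are at most $N+1$
stages, and each loses at most $\sum_j|m_j|$ in height. This proves the claim.

The closure $K$ of $\bigcup_n\Lambda^nF$ is convex, and it contains all the above arcs with ends in
$K$. Suppose that $K\ne\R^2$. Take two boundary points whose outer normals form an angle
$\vartheta<\pi/4$. Their chord makes an angle at most $\vartheta/2$ with one of the two supporting
lines. No admissible arc crosses that line, so the chord has length at most
$2\rho'\sin(\vartheta/2)$. Thus the radius of curvature of $\partial K$ is at most $\rho'$. By
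Blaschke's rolling theorem, $K$ lies in a closed disc of radius $\rho'$, which is impossible.

Hence some $\Lambda^nF$ contains the vertices of a triangle around $\ol B(y,R+1)$. Then
$\Lambda^{n+2}F'\supset\ol B(y,R)$ for all continua $F'$ close to $F$. The continua in the statement
form a compact family, so $n$ can be chosen uniformly.
\end{proof}

Let $G$ be the flow from the tower $\cT=\{r\le L_0,\ z\le0\}$, and let $n(t)$ be the largest integer
such that $\sig^{n(t)}\cT\subset G(t)$. By (M), $n$ is superadditive. We define
\[
c=\lim_{t\to\infty}\frac{n(t)}t=\sup_{t>0}\frac{n(t)}t\in[0,\infty).
\]
A disc of radius $R>1$ which is translated with speed $1-1/R$ satisfies (S). Suppose that a closed
curve as in Theorem \ref{thm:speed} exists. By Lemma \ref{lem:spread}, $G$ contains at some time a
disc of radius greater than $1$ centered over the curve. Moving it repeatedly along the curve, we
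reach arbitrarily large heights over a bounded set. By Lemmas \ref{lem:nucleus} and \ref{lem:spread},
$n(t)\ge1$ for some $t$. So $c>0$ in this case.

\subsection{The far field}
In this subsection, we assume $c>0$. Steps may extend to infinity, and we need to know that their old
and distant parts have little effect near the centers.

Fix a smooth positive function $\varrho$ on $X$ which equals $r_j+r_j^2$ for $r_j\le r_0$ and $1$ for
$r\ge L_0$. There is $K>0$ such that $\cL\varrho\le K\varrho$. Since $\int_0^1ds/(1-s)=\infty$, we can
choose $\gam\in(0,1)$ and a nonincreasing $I\in C^2([0,\infty))$ such that
\[
I=K\text{ near }0,\qquad I(s)=(\gam-s)_+^{10}\text{ near }[\gam,\infty),\qquad(1-s)|I'(s)|\le1/8.
\]
We claim that there are $0<\ep<\min\{1,c/6\}$ and $t_*$ such that
\begin{equation}\label{wedge}
G(t)\supset\{r\le\gam t,\ z\le2\ep t\}\quad\text{for }t\ge t_*.
\end{equation}
Indeed, choose $\vartheta\in(0,1)$ and $R>1$ with $(1-\vartheta)(1-1/R)>\gam$. By Lemma
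\ref{lem:spread}, $\ol B(0,L_0+2R)$ is filled to height $c\vartheta t/2$ at time $\vartheta t$ for large
$t$. During the remaining time, move discs of radius $R$ radially outward. Their heights change by a
bounded amount, and \eqref{wedge} follows.

\begin{lem}\label{lem:far}
After increasing $t_*$, the following holds for all $t_1\ge t_*$. Let $E$ be a flow with
$E(0)\supset\cT$. Let $A$ be increasing and satisfy {\rm(S)} in $\{z>\ep t_1/2\}$. If
\begin{equation}\label{far0}
E(t_1)\supset\{z\ge\ep t_1,\ \dist(\cdot,A(t_1))\le t_1^{-1/5}\varrho\},
\end{equation}
then
\[
A(t-20t_1^{-1/20})\cap\{z\ge\ep t\}\subset E(t)\quad\text{for all }t\ge t_1.
\]
Condition \eqref{far0} is void if $A(t_1)\subset\{z\le\ep t_1/2\}$.
\end{lem}

\begin{proof}
Let $Z$ be smooth and nondecreasing, with $Z(s)=s$ on $[0,1/2]$ and $Z=1$ on $[1,\infty)$. In
$\{t\ge t_1,\ z\ge\ep t\}$, consider the set $A'$ of Lemma \ref{lem:dil} with
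\[
\phi=t^{-1/5}\varrho\,e^{-tI(r/t)}Z\big(\sqrt t\,(z-\ep t)\big),\qquad
s(t_1)=t_1,\quad s'=1-t^{-21/20}.
\]
We check condition (c) at the points outside $E$ with $z>\ep t$. Note that $E\supset G$.

If $r\le\gam t$, then $z>2\ep t$ by \eqref{wedge}, and the last factor of $\phi$ is $1$ nearby. For
$r\le L_0$, we have $\phi=t^{-1/5}\varrho e^{-Kt}$ and $\cL\phi\le0$. For $r\ge L_0$,
\[
\cL\phi\le\phi\big((1-r/t)|I'|+C/t\big)\le\min\{\phi/6,\,Ct^{-11/10}\},
\]
because $|I'|e^{-tI}\le Ct^{-9/10}$. In both cases, $|D\phi|\le Ct^{-11/10}$.

If $r>\gam t$, then $\phi=t^{-1/5}Z$, $|Dz|\le C/t$ and $|D^2z|\le C/t^2$. Hence
$|D\phi|^2\le Ct^{-7/5}$. Since $|Z''|\le CZ$,
\[
\cL\phi\le t^{-1/5}\big(Z'\cdot(C-\ep\sqrt t)+C|Z''|/t\big)\le C\phi/t\le Ct^{-6/5}.
\]
So (c) holds if $t_*$ is large.

By (M) and \eqref{far0}, $A'\subset E$ up to time $t_2$ provided that
\begin{equation}\label{cut}
A(s(t))\cap\{z=\ep t\}\subset E(t)
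\end{equation}
for all $t\in[t_1,t_2]$. We prove \eqref{cut} by induction over time steps. Let $h=t^{-1/2}$, and assume
that either $t-h\le t_1$ or $A'(t-h)\subset E(t-h)$. Let $x\in A(s(t))$ with $z(x)=\ep t$. By
\eqref{wedge}, we may assume $r(x)>\gam t$. By (F4),
\[
\dist(x,A(s(t)-h))\le2t^{-1/4}.
\]
If $t-h\le t_1$, then $x\in E(t_1)$ by \eqref{far0}. Otherwise, $s(t)-h\le s(t-h)$ and
$\phi(x,t-h)\ge t^{-1/5}\ep/2\ge2t^{-1/4}$, so that $x\in A'(t-h)\subset E(t)$. This proves \eqref{cut}
for all $t$. It remains to note that $s(t)\ge t-20t_1^{-1/20}$.
\end{proof}

We also fix $L\ge L_0$ such that $|Dz|+|D^2z|\le\ep/4$ for $r\ge L$, and we assume $\gam t_*\ge L$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:speed}}]
The criterion for $c>0$ was proved above. Suppose first that $c=0$. Then $\sum_jm_j=0$, and $z$ has
uniformly bounded oscillation on the components of $\{r>L_0\}$. Let $W$ be the union of those components
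which meet $E_0$. Then $z$ is bounded from above on $W$, and $E\setminus W$ is admissible for the initial
set $\sig^k\cT$ if $k$ is large. So $E\subset W\cup\sig^kG$. By Lemmas \ref{lem:nucleus} and
\ref{lem:spread}, the height of $G$ is bounded from above over bounded sets, since $n\equiv0$. This proves
the theorem when $c=0$.

Let $c>0$. The same two lemmas and $n(t)\le ct$ give $z\le ct+C$ on $G\cap\{r\le L\}$. We claim that every
flow with this bound satisfies
\begin{equation}\label{cone}
z\le ct+C-\chi\quad\text{for }r\ge L,\qquad\text{where }\ \chi=\frac c4\,\frac{(r-L)t}{r-L+t+10}.
\end{equation}
Indeed, $0\le\chi_t,\chi_r\le c/4$ and $|\chi_{rr}|\le c/20$. So, for small $\eta>0$, the function
$z-ct+\chi-\eta r$ violates the inequality in (S) for $r>L$. Its maximum over the flow in $\{r\ge L\}$, up
to any finite time, is attained on $\{r=L\}$ or in the initial set. Let $\eta\to0$ to get \eqref{cone}.

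Let $E$ be the flow from any $E_0$ satisfying (A1), and choose $k$ such that
$\sig^{-k}E(t_*)\subset\{z\le0\}$. By Lemma \ref{lem:far},
\begin{equation}\label{dom}
\sig^{-k}E(t-20)\cap\{z\ge\ep t\}\subset G(t)\quad\text{for }t\ge t_*.
\end{equation}
Hence $z\le ct+C$ on $E$, and \eqref{cone} holds for $E$ as well.

For the lower bound, let $m(t)$ be the least integer which bounds $z$ at time $t$ on the flow from
$\{z\le0\}$. Then $m$ is subadditive and $m\ge n$, so $m(t)\ge ct$. By \eqref{dom}, $G(t)$ contains a point
of height at least $ct-C$ for large $t$. By \eqref{cone}, this point lies over a fixed bounded set. Lemmas
\ref{lem:nucleus} and \ref{lem:spread} show that $G$ fills $\ol B(0,R)$ to height $ct-C_R$ at large times
$t$. Under (A2), $E$ contains a shift of $G$, and the proof is complete.
\end{proof}

\section{Ergodic problem: local structure}\label{sec:ergodic}
We now study the equation in \eqref{ergodic} on open subsets of $Y$. A lower semicontinuous function $\al$
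with values in $(-\infty,\infty]$ is called a \emph{subsolution} if $\{(x,t):\al(x)\le t\}$ satisfies (S). A
continuous function $\beta$ is called a \emph{supersolution} if $\{(x,t):\beta(x)\ge t\}$ satisfies
$({\rm S}_{-1})$. These names refer to the functions $t-\al$ and $t-\beta$ in \eqref{LE}, so subsolutions
arrive late.

A locally bounded subsolution $w$ is \emph{maximal} if $\{w\le t\}$ contains every compact space-time set
over a Euclidean disc which satisfies (S) at all its points outside $\{w\le t\}$. If $c>0$, then $\tau$ is
maximal in $Y\setminus E_0$, by (M) and Theorem \ref{thm:speed}. By the usual bump construction in Perron's
method, a continuous maximal subsolution is a supersolution. A point is \emph{regular} for $w$ if $w$ is
smooth near it and $Dw\ne0$ there. Otherwise it is \emph{singular}.

\subsection{Regularity}
For graphs $x_2=g(x_1,t)$ with the crystal below, (C) reads
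\begin{equation}\label{graph}
g_t=\frac{g_{x_1x_1}}{1+g_{x_1}^2}+\sqrt{1+g_{x_1}^2}.
\end{equation}
Continuous viscosity solutions to \eqref{graph} which are Lipschitz in $x_1$ are smooth. This follows from
the classical theory \cite{Li} and comparison, since the equation can be modified for large slopes to be
uniformly parabolic.

\begin{lem}\label{lem:sheet}
Let $\ell\le10^{-3}$, $Q=[-\ell,\ell]\times[-3\ell,3\ell]$ and $Q'=(-\ell/2,\ell/2)\times(-3\ell,3\ell)$.
\begin{itemize}
\item[(i)] Let $F\subset Q\cap\{x_2\le2\ell\}$ be compact, and let $F\times\R$ satisfy {\rm(S)} over the
interior of $Q$. Then $g(x_1)=\max(\{x_2:(x_1,x_2)\in F\}\cup\{-3\ell\})$ is $12$-Lipschitz for
$|x_1|<\ell/2$.
\item[(ii)] Let $w$ be a maximal subsolution near $Q$. Assume that an arc in
$Q\cap\{|x_2|\le2\ell\}\cap\{w>t_0\}$ joins the vertical sides of $Q$. Then, for $t<t_0$, the part of
$\{w\le t\}\cap Q'$ below the arc is a subgraph $\{x_2\le g(x_1,t)\}$, where $g\ge-3\ell$ is $12$-Lipschitz
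in $x_1$ and
\begin{equation}\label{holder}
0\le g(x_1,t)-g(x_1,t-h)\le26\sqrt h\quad\text{if }|x_1|+3\sqrt h<\ell/2.
\end{equation}
Where $g>-3\ell$, it is a smooth solution to \eqref{graph} with $g_t>0$. The symmetric statement holds above
the arc. In particular, all points of $Q'\cap\{w<t_0\}$ are regular.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $|a|<\ell/2$, and let $f(x_1)=g(a)+12|x_1-a|-10^3|x_1-a|^2$ for $|x_1-a|\le\ell/2$. Then $f\ge g(a)$,
and $f>2\ell$ at the endpoints. At a positive maximum of $g-f$, condition (S) would give
$2000=-f''\le(1+f'^2)^{3/2}\le145^{3/2}$, which is false. So $g\le f$, and (i) follows.

(ii) Let $F(t)$ be the part of $\{w\le t\}\cap Q$ below the arc, and define $g(\cdot,t)$ as in (i). The
Lipschitz bound and (F4) give \eqref{holder}. In particular, $g$ is continuous. Also $g=-3\ell$ for
$t<\min_Qw$. So every point of $Q'$ under the graph at time $t$ was on the graph at an earlier time, and it
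belongs to $F(t)$.

Where $g>-3\ell$, it is a viscosity subsolution to \eqref{graph} by (S), and a supersolution by maximality.
Hence it is smooth, and $g_t\ge0$ solves the linearized equation. If $g_t$ vanished at some $(x_1,t)$, the
strong maximum principle would make $g(x_1,\cdot)$ constant for all earlier times. This is impossible, since
$g=-3\ell$ at early times.
\end{proof}

\begin{prop}\label{prop:reg}
Let $w$ be a maximal subsolution in a Euclidean disc $B$.
\begin{itemize}
\item[(i)] On the concentric disc of half the radius, $w$ has a modulus of continuity which depends only on
the radius of $B$ and on a bound for the oscillation of $w$ in $B$.
\item[(ii)] If $x$ is singular, then
\begin{equation}\label{sing}
w(y)\le w(x)+32|x-y|^2
\end{equation}
whenever $|x-y|<\min\{10^{-4},\dist(x,\partial B)/10\}$.
\item[(iii)] For almost every $t$, all points of $\{w=t\}$ are regular.
\end{itemize}
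\end{prop}

\begin{proof}
Let $\rho\le10^{-3}$, $B(y,2\rho)\subset B$ and $w(y)>t_0+2\rho^2$. We claim that Lemma \ref{lem:sheet}(ii)
applies at time $t_0$, with $\ell=\rho/2$, in suitable coordinates centered at $y$.

Let $W$ be the component of $y$ in $\{w>t_0\}\cap\ol B(y,\rho)$. It is enough to show that $W$ contains two
points of $\partial B(y,\rho)$ at angular distance at least $\pi/2$, since we can then take the $x_1$-axis
parallel to their chord. If there are no such points, then $W\cap\partial B(y,\rho)\subset B(y',\rho)$ for
some $y'\in\partial B(y,\rho)$. The sets
\[
\ol W\setminus B\big(y',\sqrt{5\rho^2-2(t-t_0)}\,\big),\qquad t_0\le t\le t_0+2\rho^2,
\]
are empty at first, satisfy (S) outside $\{w\le t\}$, and finally contain $y$. By maximality,
$w(y)\le t_0+2\rho^2$. This contradiction proves the claim.

If (i) fails, there are maximal subsolutions $w_k$ with bounded oscillation and points with
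$|x_k-y_k|\to0$, $w_k(x_k)=0$ and $w_k(y_k)\ge3\eta>0$. Apply the claim at $y_k$ with $t_0=2\eta$ and a fixed
small $\rho$. We may assume that $x_k$ is on the lower graph $g_k$ at time $0$. A subsequence of $g_k$
converges locally uniformly to a function $g$ which is nondecreasing in $t$, equals $-3\ell$ at early times,
and solves \eqref{graph} where $g>-3\ell$. As before, $g_t>0$ there. But $g(0,0)=0$ and $g(0,\eta)\le0$, which
is absurd.

If \eqref{sing} fails, choose $\rho>4|x-y|$ and $t_0$ with $w(x)<t_0<w(y)-2\rho^2$. Then $x\in Q'$, and $x$ is
regular by the claim. This proves (ii).

By (ii), $|w(x)-w(y)|\le C|x-y|^2$ on compact sets of singular points. By Whitney's extension theorem, $w$
agrees on such a set with a $C^{1,1}$ function whose gradient vanishes there. The critical values of a
$C^{1,1}$ function on $\R^2$ form a null set \cite{Ba}, and (iii) follows.
\end{proof}

We call $t$ a \emph{good level} if all points of $\{w=t\}$ are regular.

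\subsection{Propagation of contact}
In the rest of this section, $w$ is a maximal subsolution on $Y$. The \emph{past} $\cP(x)$ of a regular point
$x$ is the set of endpoints of paths which start at $x$, consist of regular points, and along which $w$ is
nonincreasing. It contains all points near $x$ with $w\le w(x)$. Clearly, $\cP(y)\subset\cP(x)$ if
$y\in\cP(x)$.

\begin{lem}\label{lem:contact}
Let $\al$ be a subsolution and $\beta$ a supersolution.
\begin{itemize}
\item[(i)] If $\beta\le\al$ and $\al(x_0)=\beta(x_0)=t_0$, then, for every $t_1<t_0$ close to $t_0$, there is
a point at which $\al=\beta=t_1$.
\item[(ii)] Let $x$ be regular for $w$. If $\al\ge w$ and $\al(x)=w(x)$, then $\al=w$ on $\cP(x)$. If
$\beta\le w$ on $\cP(x)$ and $\beta(x)=w(x)$, then $\beta=w$ on $\cP(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $A=\{\al\le t\}$ and $B=\{\beta\ge t\}$. Fix a small $\rho>0$, and let $0<4(t_0-t_1)<\rho^2$. Suppose that
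$A(t_1)\cap B(t_1)=\emptyset$. Set
\[
h=\rho^2-|x-x_0|^2-4(t-t_1),\qquad\phi=\eta h_+^2,\qquad s(t)=t-\del.
\]
Where $h>0$, we have $\cL\phi\le-2\eta h$ and $|D\phi|^4/\phi\le16\eta^3h^2$. So, for small $\eta$, the set $A'$
of Lemma \ref{lem:dil} satisfies (S) there. Where $\phi=0$, it inherits (S) from the delay of $A$, which it
contains. For a fixed small $\eta$ and all $\del>0$, $A'$ and $B$ are disjoint on the parabolic boundary of
$\ol B(x_0,2\rho)\times[t_1,t_0]$. By (F3), $\dist(x_0,A(t_0-\del))>\phi(x_0,t_0)>0$ for all $\del>0$. This
contradicts (F4).

(ii) Near $x$, the level sets of $w$ are the graphs of a smooth solution $g$ to \eqref{graph} with $g_t>0$. For
$t\le w(x)$, the upper envelope of $\{\al\le t\}$ in a small box is a viscosity subsolution which touches $g$
from below. Likewise, the lower envelope of $\{\beta\ge t\}$ is a viscosity supersolution which touches $g$ from
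above. As $g$ is smooth, Hopf's barrier proof of the strong maximum principle applies. It gives equality at all
points near $x$ with $w\le w(x)$. Equality is a closed condition, so it propagates along each path in the
definition of $\cP(x)$.
\end{proof}

For a closed set $S\subset Y$, let $w_S=w$ on $S$ and $w_S=\infty$ elsewhere.

\begin{prop}\label{prop:past}
If $P$ is a union of pasts, then $w_{\ol P}$ is a subsolution.
\end{prop}

\begin{proof}
Fix $x_0\in\ol P$ and a Euclidean disc $O$ centered at $x_0$. Let $t_0=w(x_0)$ and $A=\{w_{\ol P}\le t\}$. If $s$
is a good level, each component of $\{w=s\}\cap O$ is a smooth curve which divides $O$ into two sides. We call
the side toward which $Dw$ points the front side.

\smallskip
\emph{Step 1. A touching disc gives a definite amount of past.} Let $\Gam$ be such a component. Suppose that an
open disc of small radius $\rho$ lies on its front side and touches it at a point $y$ near $x_0$. Use coordinates
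in which $y=0$ and the disc has center $(0,\rho)$. Since $\kap+1>0$ on $\Gam$, Lemma \ref{lem:sheet}(i), with
$\ell=\rho/2$, applies to the part of the closed back side in $Q\cap\{x_2\le\ell\}$. So $\Gam$ contains a graph
$x_2=g_0(x_1)$ through $y$ over $|x_1|\le\rho/10$. The curvature bound and the disc give
$-x_1^2\le g_0\le x_1^2/\rho$.

Now apply Lemma \ref{lem:sheet}(ii), with $\ell=\rho/10$ and this graph as the arc, at all times less than $s$.
Since $w<s$ just below the graph, $g(\cdot,t)\uparrow g_0$ as $t\uparrow s$. Therefore all points of
$\Omega=Q'\cap\{x_2\le g_0\}$ are regular, $w_{x_2}>0$ in $\Omega$, and $\Omega\subset\cP(y)$. We record two
consequences, the second by \eqref{holder}.
\begin{itemize}
\item[(1)] The set $\{(x,t):x\in\Omega,\ w(x)\le t\le s\}$ satisfies (S) over $B(y,\rho/20)$.
\item[(2)] If $\sqrt h\le\rho/100$, there is a point of $\Omega\cap\{w=s-h\}$ vertically below $y$, at distance
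at most $26\sqrt h$.
\end{itemize}

\smallskip
\emph{Step 2. The past does not end at a singularity.} For $x\in O$ and a good level $s<w(x)$, let $W_s(x)$ be the
component of $x$ in $\{w>s\}\cap O$, and set $\Gam_s(x)=P\cap\partial W_s(x)\cap O$. This is a union of components
of $\{w=s\}\cap O$, and each of them has $x$ on its front side.

Let $x\in P$ be close to $x_0$, and put $d(s)=\dist(x,\Gam_s(x))$. As $x$ is regular, $d(s)\le\sqrt{w(x)-s}$ for good
$s$ sufficiently close to $w(x)$. Whenever $d(s)$ is small, Step 1 applies to the disc $B(x,d(s))$, and (2) gives
\[
d(s')\le d(s)+26\sqrt{s-s'}\quad\text{for good $s'<s$ with }\sqrt{s-s'}\le d(s)/100.
\]
If in addition $\sqrt{s-s'}\ge d(s)/200$, then $d(s')\le226\sqrt{w(x)-s'}$, and we can repeat the argument from $s'$.
The steps do not accumulate, since $d(s)\ge\dist(x,\{w\le s\})$. Hence $d(s)\le252\sqrt{w(x)-s}$ for all good $s$ in
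an interval below $w(x)$ whose length does not depend on $x$. For fixed $s<t_0$, we have $W_s(x)=W_s(x_0)$ when $x$
is close to $x_0$. Thus,
\begin{equation}\label{nobirth}
\dist(x_0,\Gam_s(x_0))\le252\sqrt{t_0-s}\quad\text{for good $s<t_0$ close to $t_0$}.
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} It is enough to test $A$ at $(x_0,t_0)$. Indeed, a test $\psi$ at $(x_0,t)$ with $t>t_0$ has
$\psi_t\ge0$, and $\psi(\cdot,t)$ is a test at $(x_0,t_0)$. If $D\psi=0$ and $D^2\psi=0$, then \eqref{nobirth} gives
$\psi_t\ge0$.

If $D\psi\ne0$, there is a small disc with $\ol B(y,\rho)\cap A(t_0)=\{x_0\}$. For good $s<t_0$, let $y_s$ be a point of
$\Gam_s(x_0)$ closest to $y$. Then $|y_s-y|>\rho$, and $y_s\to x_0$ as $s\uparrow t_0$ by \eqref{nobirth}. The disc
$B(y,|y_s-y|)$ contains $x_0$, so it lies on the front side of the component through $y_s$. By (1), there are subsets of
$A$ which contain $(y_s,s)$ and satisfy (S) over a fixed neighborhood of $x_0$. By (F1), their upper limit satisfies (S)
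at $(x_0,t_0)$. It is a subset of $A$, so $\psi$ is a test for it, and the required inequality follows.
\end{proof}

\section{Large time behavior}\label{sec:large}
In this section, we assume (A1)--(A2) and $c>0$. Let $\tau_k=\tau\circ\sig^k-kT$, and let $E_k$ be the flow with arrival
time $\tau_k$. By Theorem \ref{thm:speed}, we may subtract a constant from $\tau$ so that $E_k(0)\supset\cT$ for all
$k\ge0$. By the same theorem and Proposition \ref{prop:reg}, every subsequence of $(\tau_k)$ has a locally uniformly
convergent subsequence. Each limit $\tau_*$ is a subsolution and a supersolution on $Y$. By \eqref{cone},
\begin{equation}\label{coercive}
\tau_*\ge Tz+r/4-C.
\end{equation}

We also need that the limits are uniformly continuous away from the centers:
\begin{equation}\label{unif}
\sup\big\{|\tau_*(x)-\tau_*(y)|\,:\,\min\nolimits_jr_j(x)\ge r_0,\ |x-y|\le\del\big\}\to0\quad\text{as }\del\to0.
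\end{equation}
To see this, take $t_1\ge t_*$ such that the initial crystal lies in $\{z\le\ep t_1/2-1\}$. Apply Lemma \ref{lem:far} to
$\sig E$, kept at its initial state until time $t_1$. We get $\sig E(t-C)\cap\{z\ge\ep t\}\subset E(t)$ for large $t$. As
$\ep<c$, this gives $\tau_*\circ\sig\le\tau_*+C$ on $Y$. Together with Lemmas \ref{lem:nucleus} and \ref{lem:spread}, it
bounds the oscillation of $\tau_*$ on the discs $B(x,r_0/2)$ uniformly. Proposition \ref{prop:reg}(i), applied to the
approximating $\tau_k$, yields \eqref{unif}.

\subsection{Two comparison results}
Let $\cK=\{r\le L,\ \min_jr_j\ge r_0\}$. This set is compact modulo $\sig$.

\begin{prop}\label{prop:comp}
Let $p\ge1$ and $l\ge0$ be integers, and set $\beta=\limsup_{k\to\infty}\tau_{l+pk}$. Let $\al\not\equiv\infty$ be a
subsolution on $Y$ such that
\[
\al\circ\sig^p=\al+pT,\qquad\al\ge Tz+r/4-C.
\]
\begin{itemize}
\item[(i)] The supremum of $\beta-\al$ over $Y$ is finite and is attained in $\cK$.
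\item[(ii)] If some subsequential limit $\tau_*$ of $(\tau_{l+pk})_k$ satisfies $\tau_*\le\al$, then $\beta\le\al$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $l=0$. The function $\beta$ is continuous, and $\beta\circ\sig^p=\beta+pT$. Let $A=\{\al\le t\}$. By Lemma
\ref{lem:far} and \eqref{wedge}, there is $D>0$ such that
\begin{equation}\label{rough}
A(t-D)\cap\big(\{z\ge\ep t\}\cup\{r\le L\}\big)\subset E_k(t)\quad\text{for all }t\ge t_*,\ k\ge0.
\end{equation}

(i) Since constants can be added to $\al$, it is enough to show that $\beta<\al$ on $\cK$ implies $\beta\le\al$ on $Y$. By
compactness, there is a small $\del>0$ such that $\beta(x)+2\del\le\al(y)$ for $x\in\cK$ and $|x-y|\le\del$. Also
$\tau\le\beta+\del$ on $\cK$ for large $z$. So, for large $t$, $E(t)$ contains all points of $\cK$ within distance $\del$ of
$A(t+\del)$. Lemma \ref{lem:center} and \eqref{rough} give $\beta\le\al$ in $\{r_j\le r_0\}$.

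For the exterior, consider the following statement.
\begin{itemize}
\item[$({\rm H}_d)$] There are $t_0$ and $b$ such that $A(t-d)\subset E(t)$ in $\{r\ge L,\ z\ge\ep t+b\}$ for all $t\ge t_0$.
\end{itemize}
It holds for $d=D$. Assume it for some $d\ge0$. We take $t_0$ large, and then $b$ so large that the region is at distance more
than $\del$ from $A(t_0)$ at time $t_0$. In this region, let
\[
\phi=\del Z(z-\ep t-b),\qquad Z(s)=(1-e^{-s})^2,\qquad s(t)=t-d.
\]
We have $Z''\ge-Z'$ and $Z'^4\le4ZZ'$. By the choice of $L$, for small $\del$,
\[
\cL\phi\le-\del\ep Z'/2\le-|D\phi|^4/\phi.
\]
So Lemma \ref{lem:dil}(a) applies. The set $A'$ is empty at time $t_0$, and it lies in $E$ on $\{r=L\}$ and on $\{z=\ep t+b\}$.
By (M), $A'\subset E$. Where $z\ge\ep t+b+2$, we have $\phi\ge\del/2$. Hence (F4) gives $({\rm H}_{d-\del^2/16})$. After finitely
many steps we get $({\rm H}_0)$. Since $\ep<c$, this implies $\beta\le\al$ in $\{r\ge L\}$.

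\smallskip
(ii) Fix $\eta>0$, and let $A_\eta(t)=A(t-\eta)$. By \eqref{unif}, there is a small $\del>0$ such that
\begin{equation}\label{margin}
\tau_*(x)+2\del\le\al(y)+\eta\quad\text{if }\min\nolimits_jr_j(x)\ge r_0\text{ and }|x-y|\le\del.
\end{equation}
Choose $t_1\ge t_*+C(\del,D)$, with the constant of Lemma \ref{lem:center}, so large that $20t_1^{-1/20}\le\eta$ and
$t_1^{-1/5}\varrho\le\del\min\{1,\min_j r_j/4\}$. Let $k$ be a large index in the subsequence along which $\tau_k\to\tau_*$. We
check \eqref{far0} for $E_k$ and $A_\eta$.

The points with $z\ge0$ and $\min_jr_j\ge r_0$ which are within distance $\del$ of $A_\eta(t_1+\del)$ form a compact set. On it,
$\tau_k\le\tau_*+\del$. By \eqref{margin}, this gives \eqref{far0} where $\min_jr_j\ge r_0$. Since $E_k(0)\supset\cT$, it also
gives the condition on $\{r_j=r_0\}$ in Lemma \ref{lem:center} for $t\in[t_*,t_1]$. That lemma and \eqref{rough} give \eqref{far0}
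where $r_j\le r_0$.

By Lemma \ref{lem:far}, $A(t-2\eta)\cap\{z\ge\ep t\}\subset E_k(t)$ for all $t\ge t_1$. As $\ep<c$ and $p$ divides $k$, we obtain
$\beta\le\al+2\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Set $\tau^+=\limsup_k\tau_{qk}$ and $\tau^-=\liminf_k\tau_{qk}$. These functions are continuous and satisfy
$\tau^\pm\circ\sig^q=\tau^\pm+qT$. By (F1), $\tau^+$ is a supersolution and $\tau^-$ is a subsolution. By \eqref{coercive} and
Proposition \ref{prop:comp}(i), $d=\max(\tau^+-\tau^-)$ exists. We have to show that $d=0$.

\smallskip
\emph{Step 1. A solution in between.} Let $w$ be the lower semicontinuous envelope of the infimum of all subsolutions
$\al\ge\tau^+-d$ on $Y$. By (F1), $w$ is a subsolution, and
\[
\tau^+-d\le w\le\tau^-,\qquad w\circ\sig^q=w+qT.
\]
Moreover, $w$ is maximal. Indeed, add to $\{w\le t\}$ a compact set as in the definition of maximality. By (F3), every positive
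delay of the union is disjoint from $\{\tau^+-d\ge t\}$. So the first arrival time of the union is a subsolution above $\tau^+-d$,
and hence above $w$. From now on, regular points and pasts refer to $w$.

Let $\cC=\{\tau^+-d=\tau^-\}$. By Lemma \ref{lem:contact}(i) and Proposition \ref{prop:reg}(iii), $\cC$ contains a regular point. By
Lemma \ref{lem:contact}(ii), it contains the past of each of its regular points.

\smallskip
\emph{Step 2. A minimal past.} Consider the nonempty closed $\sig^q$-invariant sets $S\subset\cC$ for which $w_S$ is a subsolution. By
Proposition \ref{prop:past}, the closure $S_y$ of $\bigcup_{i\in q\Z}\cP(\sig^iy)$ is such a set for each regular $y\in\cC$. Each such
set meets $\cK$, by Proposition \ref{prop:comp}(i). By compactness, (F1) and Zorn's lemma, there is a minimal one, $S$.

Apply Lemma \ref{lem:contact} to $\al=w_S$ and $\beta=w$. We see that $S$ has regular points and contains their pasts. By minimality,
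$S=S_y$ for every regular $y\in S$. Fix a regular point $x$ in the interior of $S$. The points of $S$ which have $x$ in their past
contain an open set. Therefore,
\begin{equation}\label{return}
\text{for every regular $y\in S$, there is $i\in q\Z$ with }\sig^ix\in\cP(y).
\end{equation}
Let $J=\{i\in q\Z:\sig^{-i}x\in\cP(x)\}$. This set of nonnegative integers is closed under addition. It contains a positive integer, by
\eqref{return} for a point $y\in\cP(x)$ with $w(y)<w(x)$. So $J$ contains all large multiples of $p=\gcd J$. Define
\[
P=\bigcup_{i\in p\Z}\cP(\sig^ix)\subset\cC.
\]
By Proposition \ref{prop:past}, $w_{\ol P}$ is a subsolution. We have two further properties.
\begin{itemize}
\item[(P1)] Each point of $P$ lies in $\cP(\sig^ix)$ for all large $i\in p\Z$.
\item[(P2)] The past of each regular point $y\in\ol P$ contains $\sig^ix$ for some $i\in p\Z$.
\end{itemize}
The first is clear. For the second, $\cP(y)\subset\ol P$ by Lemma \ref{lem:contact}(ii). As $\cP(y)$ has interior points, it contains some
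$y'\in\cP(\sig^{i'}x)$ with $i'\in p\Z$. By \eqref{return}, $\sig^ix\in\cP(y')$ for some $i\in q\Z$. Then $i'-i\in J$, so $i\in p\Z$.

\smallskip
\emph{Step 3. Phases.} For $l\in\Z$, let $\beta_l=\limsup_k\tau_{l+pk}$. These are supersolutions, with $\beta_{l+p}=\beta_l$ and
$\beta_l\circ\sig=\beta_{l+1}+T$. By Proposition \ref{prop:comp}(i), $d_l=\max(\beta_l-w_{\ol P})$ exists. By Lemma \ref{lem:contact}(i), it
is attained at a regular point. By Lemma \ref{lem:contact}(ii), (P2) and periodicity, it is attained at $\sig^ix$ for all $i\in p\Z$, and
hence on their pasts. Thus,
\begin{equation}\label{phase}
\beta_l=w+d_l\quad\text{on }P.
\end{equation}

We now use that the surface $X$ is planar. The set $P$ contains a path, and hence a simple arc, from $x$ to another point of the same fiber.
Take a minimal subarc whose two ends have the same projection. It projects onto a Jordan curve. Its ends are therefore $y$ and $\sig^my$, where
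$m\ne0$ is, up to sign, the sum of the strengths enclosed by this curve. In particular, $m$ divides $q$. By \eqref{phase},
\[
d_{l+m}-d_l=w(\sig^my)-w(y)-mT\quad\text{for all }l.
\]
The right hand side does not depend on $l$, and $(d_l)$ is periodic. So $d_{l+m}=d_l$, and $d_l=d_0$ for all $l\in q\Z$. On $P\subset\cC$, we have
$\max_{l\in q\Z}\beta_l=\tau^+=w+d$. Hence
\begin{equation}\label{allphases}
d_l=d\quad\text{for all }l\in q\Z.
\end{equation}

\smallskip
\emph{Step 4. The best phase persists.} Choose a subsequential limit $\tau_*$ of $(\tau_{qk})$ with $\tau_*(x)=\tau^-(x)=w(x)$. We may assume that
all indices in the subsequence are congruent modulo $p$ to some $l\in q\N$. Since $\tau_*\ge w$ is a subsolution, Lemma \ref{lem:contact}(ii) gives
$\tau_*=w$ on $\cP(x)$.

For $i\in p\N$, the function $\tau_*\circ\sig^{-i}+iT$ is again a subsequential limit of $(\tau_{l+pk})_k$, and it equals $w$ on $\cP(\sig^ix)$. The
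set of these subsequential limits is compact. Letting $i\to\infty$ and using (P1), we find one which equals $w$ on $\ol P$. By Proposition
\ref{prop:comp}(ii), $\beta_l\le w_{\ol P}$, that is, $d_l\le0$. By \eqref{allphases}, $d=0$.

Thus $\tau_{qk}\to\tau_\infty:=w$ locally uniformly. The statement on level sets is Proposition \ref{prop:reg}(iii).
\end{proof}

\section{Some further discussions}\label{sec:further}
We finish with the single spiral and the opposite pair. For the pair, we glue a spiral to its mirror image. The resulting steps have corners, and
the strong maximum principle turns the corners into a strict gain in speed.

\begin{proof}[Proof of Theorem {\rm\ref{thm:ex}(i)}]
The rotation by the angle $2\pi\vartheta$ lifts to an isometry $\sig^\vartheta$ of $Y$ which adds $\vartheta$ to $z$. Let $w=\tau_\infty$. The function
\[
\al=\min_{0\le\vartheta\le1}(w\circ\sig^\vartheta-\vartheta T)
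\]
is a subsolution of the form $Tz+f(r)$. By \eqref{coercive}, $f\ge r/4-C$. The function $w-\al\ge0$ vanishes somewhere over every circle about the origin.
By Proposition \ref{prop:comp}(i) and Lemma \ref{lem:contact}, it attains its maximum $d$ on an open set of regular points.

Let $x$ be in this set, and follow the path $\sig^{-\vartheta}x$, $\vartheta\ge0$. As long as $w=\al+d$ along it, $w$ decreases at the rate $T$. By
\eqref{sing}, the path cannot reach a singular point while this holds, and by Lemma \ref{lem:contact}(ii) the equality continues past each regular point.
So $w-\al=d$ over a whole circle, and $d=0$. Thus $w=Tz+f(r)$. By \eqref{sing} again, all points are regular, and $f$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ex}(ii)}]
If $d>2$, then $c>0$ by Theorem \ref{thm:speed}. If $d<2$, join the centers by a circular arc of radius less than $1$. Off the arc, $\theta$ has a bounded
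branch $\theta_0\ge0$. Of the two mirror images of the arc, we choose the one for which $\theta_0$ is larger on the inner side. The barrier in the proof of
Lemma \ref{lem:nucleus} keeps $G$ in the closure of $\{z\le\theta_0\}$. (By (F4), $G$ lies over a bounded set up to each finite time.) So $c=0$.

Now let $f$ be as in (i), and put $\mu=1/(2\pi c_1)$. We claim that
\begin{equation}\label{slope}
f'(r)>1/2\quad\text{for }r\ge2\mu.
\end{equation}
The function $w=\mu\varphi+f(r)$ solves $w_{\xi\xi}=|Dw|-1$. If $r\ge2\mu$ and $0\le f'\le1/2$, then $|Dw|-1\le-1/4$, and \eqref{polar} gives $f''\le-1/4$. So,
if \eqref{slope} failed at one point, we would have $f'\le0$ for all large $r$. This contradicts $f\ge r/4-C$.

Let $d>4\mu=2/(\pi c_1)$, $a_1=(-d/2,0)$ and $a_2=(d/2,0)$. The reflection in $\{x_1=0\}$ preserves $\theta$, and so it lifts to an isometry of $Y$ which preserves
$z$. Over $\{x_1<d/2\}$, fix a branch of $\arg(\cdot-a_2)$, and set
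\[
\al_1=\frac1{c_1}\Big(z+\frac{\arg(\cdot-a_2)}{2\pi}\Big)+f(r_1).
\]
This is the single spiral about $a_1$, so it is a smooth solution. Let $\al_2$ be its mirror image. Define $\al=\al_1$ over $\{x_1\le0\}$ and $\al=\al_2$ over
$\{x_1\ge0\}$. By \eqref{slope},
\[
\frac{\partial\al_1}{\partial x_1}\ge\frac{d/4-\mu}{r_1}>0\quad\text{over }\{x_1=0\}.
\]
Hence $\al=\min\{\al_1,\al_2\}$ near this line, and $\al$ is a subsolution on $Y$. The flow from $\{\al\le0\}$ contains $\{\al\le t\}$, so $c\ge c_1$.

Suppose that $c=c_1$, and let $\tau_\infty$ be a limit for the pair. By Proposition \ref{prop:comp}(i), after adding a constant, $\tau_\infty\le\al$ with equality at
some point, say over $\{x_1\le0\}$. The proof of Lemma \ref{lem:contact}(ii) applies with the smooth solution $\al_1$ in place of $w$. So $\tau_\infty=\al_1$ on an open
set over $\{x_1<0\}$. By Sard's theorem, some level curve of $\al_1$ through this set is transversal to $\{x_1=0\}$. This curve is a spiral, and it reaches the line when
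followed outward. Since $\tau_\infty\le\al_1$ also near the line, the equality $\tau_\infty=\al_1$ propagates along the curve slightly beyond it. But there
$\tau_\infty\le\al_2<\al_1$. This contradiction shows that $c>c_1$.
\end{proof}

\end{document}
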